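\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Vmc}{\mathcal{V}}
\newcommand{\Wmc}{\mathcal{W}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\PiP}{\ensuremath{\Pi_2^{\mathsf{P}}}}
\newcommand{\SigP}{\ensuremath{\Sigma_2^{\mathsf{P}}}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Sum}{\mathrm{Sum}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Inclusion, Separability and Games for Parikh Automata on Infinite Words}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
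\keywords{Parikh automata, infinite words, inclusion, regular separability, games}

\begin{document}
\maketitle

\begin{abstract}
Grobler and Siebertz conjectured that universality and inclusion for deterministic limit Parikh automata are \PiP-complete. We prove the conjecture and extend it to the largest possible range: for any two of the sixteen models of Parikh automata on infinite words that they consider, inclusion is \PiP-complete whenever the first has decidable emptiness and the second has decidable universality. We also answer their questions on separability and games. For every pair of models, regular separability is either \coNP-complete or undecidable, and we determine which. In particular, it is \coNP-complete for non-deterministic limit and Büchi Parikh automata. Finally, Gale-Stewart games given by deterministic limit Parikh automata are \EXP-complete with one counter and undecidable with two.
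\end{abstract}

\section{Introduction}

A Parikh automaton (PA) is a finite automaton with counters that can only be incremented and whose values are compared with a semi-linear set. On infinite words one has to choose when this comparison takes place. Guha et al.~\cite{GJLZ} introduced the safety, reachability, Büchi and co-Büchi conditions. Grobler et al.~\cite{GSS} added the reachability-regular, limit, strong reset and weak reset conditions. Counting deterministic and non-deterministic automata separately, there are sixteen \emph{models}. We call the reachability, reachability-regular, limit and Büchi models \emph{blind}, and the strong and weak reset models \emph{reset models}. Emptiness is decidable precisely for these two groups.

Grobler and Siebertz~\cite{GS} singled out deterministic limit PA. These recognize all $\omega$-regular languages and are closed under the Boolean operations, so that universality and inclusion are decidable for them. They proved both problems \PiP-hard and conjectured a matching upper bound. The bound is still listed as open in the later account~\cite{GSSlong}. They also asked whether Gale-Stewart games can be solved for these automata, and whether regular separability is decidable for PA on infinite words. In this paper we settle all three questions.

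First, we prove the conjecture. The upper bound holds in much greater generality. Inclusion has emptiness of the left automaton and universality of the right automaton as special cases. We show that it is \PiP-complete for every pair of models for which these two cases are decidable (\Cref{thm:inclusion} and \Cref{tab:inclusion}). In particular, the left automaton may be a non-deterministic reset PA. Among these pairs, \cite{GS} obtains the upper bound for two deterministic strong reset PA.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
 & \multicolumn{4}{c}{$\Amc_2$ deterministic} & any other \\
$\Amc_1$ (det.\ or non-det.) & limit & strong reset & safety & co-Büchi & $\Amc_2$\\[0.5mm]\hline\\[-2.5mm]
blind & \PiP-c. & \PiP-c. & \PiP-c. & \PiP-c. & undec.\\[1mm]
reset & \PiP-c. & \PiP-c. & \PiP-c. & \PiP-c. & undec.\\[1mm]
safety, co-Büchi & undec. & undec. & undec. & undec. & undec.
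\end{tabular}
\smallskip
\caption{\centering The problem $L(\Amc_1)\subseteq L(\Amc_2)$.}
\label{tab:inclusion}
\end{table}

Second, we classify regular separability, which asks for an $\omega$-regular language that contains one given language and avoids another. For every pair of models it has the same complexity as intersection emptiness, which we determine as well (\Cref{thm:disjoint,thm:sep} and \Cref{tab:sep}). The most demanding case is that of a reset PA and a blind PA. Combining this case with our approach to inclusion, we find that it is \PiP-complete to decide whether a deterministic limit PA or a deterministic strong reset PA recognizes an $\omega$-regular language (\Cref{cor:regular}).

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
(det.\ or non-det.) & blind & reset & safety, co-Büchi\\[0.5mm]\hline\\[-2.5mm]
blind & \coNP-complete & \coNP-complete & undecidable\\[1mm]
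reset & \coNP-complete & undecidable & undecidable\\[1mm]
safety, co-Büchi & undecidable & undecidable & undecidable
\end{tabular}
\smallskip
\caption{\centering Regular separability and intersection emptiness.}
\label{tab:sep}
\end{table}

Third, the good properties of deterministic limit PA do not extend to synthesis. Their Gale-Stewart games are \EXP-complete with one counter and undecidable with two. The same is true for deterministic strong reset PA (\Cref{thm:games}).

\subsection{Related work}

PA on finite words are due to Klaedtke and Rueß~\cite{KR}. Huynh~\cite{Huynh} placed inclusion of explicitly given semi-linear sets in \PiP, and Chistikov and Haase~\cite{CH} bounded the numbers needed to describe the difference of two semi-linear sets. Our \Cref{lem:complement} is a bound of the same kind, in a form that accommodates the value $\infty$. Its proof uses the test-set argument behind standard pairs in integer programming~\cite{HT}. \Cref{lem:sums} adapts the treatment of Presburger arithmetic with stars by Piskac and Kuncak~\cite{PK} and by Haase and Zetzsche~\cite{HZ}. Ramsey quantifiers~\cite{BGLZ} were used in~\cite{GS} to intersect two Büchi PA, and we extend this to one automaton with resets.

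On finite words, regular separability of PA was shown decidable by Clemente et al.~\cite{CCLP} and \coNP-complete by Rojas Collins et al.~\cite{CKZ}. \Cref{lem:finite} extends the latter result by allowing one of the automata an unbounded number of zero tests. Its proof borrows from Czerwiński and Zetzsche~\cite{CZ} the reduction to words of weight zero and the two families of basic separators. To pass from infinite to finite words we use the lasso encoding of Calbrix et al.~\cite{CNP}. Separability of $\omega$-languages has also been studied for Büchi VASS~\cite{BMZ}, whose counters must stay non-negative.

Games are undecidable for the four conditions of Guha et al.~\cite{GJLZ}, and for two counters that can be both incremented and decremented~\cite{BJK,NPR}. We use the familiar device of letting one player challenge the claims of the other. Our contribution here is the exact threshold for counters that only grow.

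\section{Preliminaries}

\subsection{Words and graphs}

We write $[d]=\{1,\dots,d\}$ and $\Nbb_\infty=\Nbb\cup\{\infty\}$, and $e_i$ for the $i$th unit vector. Two languages of finite (infinite) words are \emph{separable} if some regular ($\omega$-regular) language contains the first and is disjoint from the second. This relation is symmetric. Finite unions $\bigcup_iK_i$ and $\bigcup_jL_j$ are separable if and only if all pairs $K_i,L_j$ are, since separators $R_{ij}$ combine to $\bigcup_i\bigcap_jR_{ij}$.

Graphs are finite and directed and may have loops and parallel edges. Paths may repeat vertices and edges. The \emph{flow} of a path is the vector in $\Nbb^E$ that counts its edges. In sums and inequalities we identify a path with its flow. A \emph{circulation} is a vector in $\Nbb^E$ whose in-flow equals its out-flow at every vertex. Every circulation is a sum of simple cycles, and every flow of a path is a sum of simple cycles and at most one simple path.

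A family of objects depending on an input is \emph{guessable} if it is the set of outputs of the successful branches of a non-deterministic polynomial-time procedure. Such a family is finite.

\subsection{Semi-linear sets and integer programs}

A \emph{linear set} is a set $C(b,P)=\{b+\sum_{p\in P}z_pp\mid z\in\Nbb^P\}$ with $P$ finite, and a \emph{semi-linear set} is a finite union of linear sets. Over $\Nbb_\infty$, the entries of $b$ and of the periods $p\in P$ may be $\infty$, with $0\cdot\infty=0$. As in~\cite{GS}, semi-linear sets are given by listing these vectors, and all numbers are written in binary.

An \emph{IP set} is a set of the form
\[Z=\{x\in\Nbb^d\mid Az=Bx+c\text{ for some }z\in\Nbb^n\},\]
given by integer matrices $A,B$ and an integer vector $c$. Its \emph{size} is the bit size of this description. Linear subsets of $\Nbb^d$ are IP sets. Stacking the systems shows that an intersection of IP sets is an IP set of size polynomial in their total size.

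By a \emph{formula} we mean an existential Presburger formula over $\Zbb$. We use the following results.

\begin{description}
\item[(F1)] Satisfiability of formulas is in \NP~\cite{BT}. Given a graph and two vertices, one can compute in polynomial time a formula defining the flows of the paths from the first to the second~\cite{SSMH}.
\item[(F2)] Let $A$ be an integer matrix with $r$ rows and entries of absolute value at most $M\ge1$. Every integer vector $h$ with $Ah=0$ is a sum of integer vectors $g$ such that $Ag=0$, $\|g\|_1\le(2rM+1)^r$, and each non-zero entry of $g$ has the sign of the corresponding entry of $h$~\cite{EHK}.
\item[(F3)] Let $X\subseteq\Zbb^n$ have entries of absolute value at most $M\geq1$. Every $\Nbb$-linear combination of $X$ is an $\Nbb$-linear combination of at most $2n\log_2(4nM)$ elements of $X$~\cite{ES}.
\item[(F4)] Given a formula $\psi(x,y)$, it is in \NP\ to decide whether there are vectors $a_1,a_2,\ldots$ with $\psi(a_i,a_j)$ for all $i<j$~\cite{BGLZ}. (In~\cite{BGLZ} the vectors must be distinct. An extra unconstrained coordinate removes this requirement.)
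\end{description}

\section{Parikh automata on infinite words}

A PA of dimension $d$ is a tuple $\Amc=(Q,\Sigma,q_0,\Delta,F,C)$ with finite sets of states $Q$ and transitions $\Delta\subseteq Q\times\Sigma\times\Nbb^d\times Q$, accepting states $F\subseteq Q$, and a semi-linear set $C$. It is \emph{deterministic} if each state has exactly one transition for each letter. For a run from $q_0$, let $p_i$ be the state after $i$ steps and $\rho_i$ the sum of the first $i$ vectors. Position $i$ is a \emph{hit} if $p_i\in F$ and $\rho_i\in C$. A finite run is accepting if its last position is a hit. For infinite runs the conditions are as follows.

\begin{enumerate}
\item \emph{Safety}: every $i\ge0$ is a hit.
\item \emph{Reachability}: some $i\ge1$ is a hit.
\item \emph{Büchi}: there are infinitely many hits.
\item \emph{Co-Büchi}: almost all positions are hits.
\item \emph{Reachability-regular}: some $i\ge1$ is a hit, and $F$ is visited infinitely often.
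\item \emph{Limit}: $F$ is visited infinitely often, and $\lim_i\rho_i\in C$. Here $C\subseteq\Nbb_\infty^d$.
\item \emph{Weak reset}: there are $0=k_0<k_1<\cdots$ with $p_{k_i}\in F$ and $\rho_{k_i}-\rho_{k_{i-1}}\in C$ for all $i\ge1$.
\item \emph{Strong reset}: the same, where $k_1,k_2,\ldots$ must be all positive positions with a state in~$F$.
\end{enumerate}

We write $L(\Amc)$ for the recognized $\omega$-language. Emptiness is undecidable for deterministic safety and co-Büchi PA~\cite{GJLZ}. Universality is undecidable for all non-deterministic models and for deterministic reachability, Büchi, reachability-regular and weak reset PA~\cite{GJLZ,GSS,GS}. Every model recognizes $\varnothing$ and $\Sigma^\omega$.

To deal with $\infty$, we fix the set $D\subseteq[d]$ of diverging counters. The \emph{slice} $C^D$ of $C\subseteq\Nbb_\infty^d$ consists of the vectors in $\Nbb^{[d]\setminus D}$ whose extension by $\infty$ on $D$ lies in $C$. A slice of a linear set may require exponentially many linear sets. However, it is a single IP set.

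\begin{lemma}\label{lem:slice}
Given $C(b,P)\subseteq\Nbb_\infty^d$ and $D\subseteq[d]$, one can compute in polynomial time a description of $C(b,P)^D$ as an IP set.
\end{lemma}
\begin{proof}
For $z\in\Nbb^P$, let $n_j(z)$ be the sum of all $z_p$ with $p_j=\infty$, plus one if $b_j=\infty$. Let $b'$ and $p'$ arise from $b$ and $p$ by replacing $\infty$ with $0$. Then $x$ is in the slice if and only if some $z$ satisfies $n_j(z)\ge1$ for $j\in D$, and $n_j(z)=0$ and $x_j=b'_j+\sum_pz_pp'_j$ for $j\notin D$. Slack variables turn the inequalities into equations.
\end{proof}

For an IP set $Z\subseteq\Nbb^{[d]\setminus D}$, let $\Lim(\Amc,D,Z)$ be the set of words with a run that visits $F$ infinitely often, in which exactly the counters in $D$ diverge, and in which the final values of the other counters form a vector in $Z$.

We translate all blind and reset models into one format, a variant of the blind counter automata of~\cite{FS} with zero tests. A \emph{$\Zbb$-automaton} $\Vmc$ is a graph whose edges carry a \emph{label} in $\Sigma\cup\{\epsilon\}$ and a \emph{weight} in $\Zbb^k$, together with a start state $s$, a final state $f$, and a set of \emph{test states}. It is \emph{blind} if it has no test states. A path is \emph{valid} if each of its prefixes that ends in a test state has total weight $0$. Let $U(\Vmc)$ be the set of labels of valid paths of weight $0$ from $s$ to $f$. Let $V(\Vmc)$ be the set of non-empty labels of valid paths of weight $0$ from $f$ to $f$. Writing $U$ and $V$ for these sets, we have
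\[UV\subseteq U\quad\text{and}\quad VV\subseteq V,\qquad\text{and we define}\quad L(\Vmc)=UV^\omega.\]

Unless blindness is required, we may assume that $s$ and $f$ are distinct test states. For this, attach a new start state to $s$, and a new final state to $f$ in both directions, by $\epsilon$-edges of weight $0$. A \emph{block} is a non-empty path of weight $0$ between test states with no test state in its interior. The valid paths between test states are exactly the concatenations of blocks. By (F1), the flows of the blocks between two given test states are defined by a formula computable in polynomial time.

\begin{lemma}\label{lem:normal}
The language of a PA of a blind or reset model is the union of the languages of a guessable family of $\Zbb$-automata. For the blind models these automata are blind. The same holds if $C\subseteq\Nbb^d$ is given as a union of IP sets. The languages $\Lim(\Amc,D,Z)$ are also such unions of blind $\Zbb$-automata.
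\end{lemma}
\begin{proof}
Let $Z$ be given by $(A,B,c)$, where $A$ has $r$ rows. We use weights in $\Zbb^d\times\Zbb^r$. The \emph{$Z$-loops} at a state are $\epsilon$-loops of weights $(-e_i,Be_i)$ for $i\in[d]$ and $(0,-a)$ for the columns $a$ of $A$. They can turn $(x,c)$ into $0$ if and only if $x\in Z$. In a \emph{weighted copy} of $\Amc$, a transition with vector $v$ has weight $(v,0)$. Below, $Z$ is one of the IP sets that make up $C$, and unspecified weights are $0$.

\emph{Büchi.} Guess $Z$ and $f\in F$. Take a weighted copy, enter it at $q_0$ by an $\epsilon$-edge of weight $(0,c)$ from a new start state, and put the $Z$-loops at $f$. Every prefix of weight $0$ that ends in $f$ gives a hit. Conversely, an accepting run has infinitely many hits with the same $f$ and $Z$, say with vectors $x_i$ and solutions $z_i$ of $Az_i=Bx_i+c$. By Dickson's lemma we may assume that $(x_i,z_i)$ is non-decreasing. Taking the loops according to the successive differences brings the weight to $0$ at each of these hits.

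\emph{Reachability and reachability-regular.} Guess $Z$. Start in a weighted copy, and add a second copy with zero weights. For each transition $(p,a,v,q)$ with $q\in F$, add an $a$-edge of weight $(v,c)$ from $p$ in the first copy to a new state with $Z$-loops, and an $\epsilon$-edge from there to $q$ in the second copy. Guess $f$ in the second copy, within $F$ in the reachability-regular case.

\emph{Limit.} By \Cref{lem:slice}, $L(\Amc)$ is the union of a guessable family of languages $\Lim(\Amc,D,Z)$. For one of these, start in a weighted copy that keeps only the counters outside $D$. From any state $q$, an $\epsilon$-edge of weight $(0,c)$ leads to a new state with $Z$-loops, and from there to a second part with zero weights. This part continues from $q$ using only transitions that leave the counters outside $D$ unchanged. It is a Büchi automaton of polynomial size which checks that $F$ is visited and that each counter in $D$ is incremented infinitely often. Guess $f$ among its accepting states.

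\emph{Reset.} Pad all systems to the same number of rows and take a weighted copy. Add a test state $\hat q$ for each $q\in F$, with an $\epsilon$-edge to $q$. For each transition $(p,a,v,q)$ with $q\in F$ and each $Z$, add an $a$-edge of weight $(v,c)$ from $p$ to a new state with $Z$-loops, and an $\epsilon$-edge from there to $\hat q$. For the strong condition, delete the original transitions into $F$. Guess $f$ among the states $\hat q$.
\end{proof}

\section{Complementation}

An explicit description of the complement of a semi-linear set can be very large. The key to all our \PiP\ bounds is that the complement is covered by small pieces, so that one piece can be guessed.

\begin{lemma}\label{lem:complement}
There is a polynomial $p$ such that the following holds. If $C\subseteq\Nbb^d$ is a union of IP sets of total size at most $m$, where $m\geq d$, then every $x\in\Nbb^d\setminus C$ lies in an IP set of size at most $p(m)$ that is disjoint from $C$.
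\end{lemma}
\begin{proof}
As we can intersect IP sets, it suffices to treat a single IP set $C$, given by $(A,B,c)$. Let $\hat A=[A\mid I\mid -I]$, where $I$ is the identity matrix. The \emph{cost} of a vector $z$ is the sum of its entries that belong to the columns of $I$ and $-I$. For every $x$, the system $\hat Az=Bx+c$ has a solution over $\Nbb$, and it has one of cost $0$ if and only if $x\in C$.

Fix $x\notin C$ and a solution $z$ of minimum cost. Let $K\ge1$ be the bound of (F2) for $\hat A$, which has polynomially many bits. Let $N$ be the set of all non-negative integer vectors $z'$ with $\min(z'_i,K)=\min(z_i,K)$ for all $i$, and put
\[Z=\{x'\in\Nbb^d\mid \hat Az'=Bx'+c\text{ for some }z'\in N\}.\]
Clearly $x\in Z$. The set $N$ fixes some coordinates to values below $K$ and lets the others range over $K+\Nbb$. Hence $Z$ is an IP set of polynomial size.

Assume that $x'\in Z\cap C$. Then $\hat Az'=Bx'+c=\hat Az''$ for some $z'\in N$ and some $z''\ge0$ of cost $0$. The cost of $z'$ is positive, since $z'$ and $z$ have the same support. Decompose $z''-z'$ by (F2). Some summand $g$ has negative cost, and the sign condition gives $z'+g\ge0$. In every coordinate, either $z_i=z'_i$ or $z_i\ge K\ge|g_i|$. Therefore $z+g\ge0$. As $\hat Ag=0$, this contradicts the minimality of $z$.
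\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Amc$ be a deterministic limit, strong reset, safety or co-Büchi PA. There is a guessable family of pairs $(\Bmc,\chi)$, where $\Bmc$ is a blind $\Zbb$-automaton and $\chi$ is a formula, such that $\Sigma^\omega\setminus L(\Amc)$ is the union of the languages $L(\Bmc)$ over the pairs in which $\chi$ is unsatisfiable.
\end{lemma}
\begin{proof}
A run can be rejecting because of its states alone. It may visit $F$ only finitely often (limit, strong reset), leave $F$ (safety), or leave $F$ infinitely often (co-Büchi). In each case the corresponding words are recognized by a Büchi automaton of polynomial size. We guess one of its accepting states as $f$, use zero weights, and let $\chi$ be false.

For the other rejected words, guess an IP set $Z$ within the size bound of \Cref{lem:complement}, and let $\chi$ define $Z\cap C$. In the limit case, guess $D$ first and use $C^D$ in place of $C$, which is possible by \Cref{lem:slice}. Then apply \Cref{lem:normal} to the following language.
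\begin{itemize}
\item \emph{Limit}: $\Lim(\Amc,D,Z)$.
\item \emph{Co-Büchi}: the language of $\Amc$ as a Büchi PA with all states accepting and set $Z$.
\item \emph{Safety}: the language of $\Amc$ as a reachability PA with all states accepting and set $Z$. (If position $0$ is not a hit, which is easy to check, take $\Sigma^\omega$ and let $\chi$ be false.)
\item \emph{Strong reset}: the language of a reachability PA with set $Z$ that simulates $\Amc$, guesses one segment from a position $k_{i-1}$ to the next reset position $k_i$, counts only during this segment, and then enters an accepting sink.
\end{itemize}
If $\chi$ is unsatisfiable, then $\Amc$ rejects every word of this language, because its run is unique. Conversely, \Cref{lem:complement} puts each offending vector into one of the sets $Z$ with unsatisfiable $\chi$. In the co-Büchi case there are infinitely many offending positions and finitely many sets $Z$, so one set serves infinitely many of them.
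\end{proof}

\section{Decision Problems and Model Checking}

We begin with a tool for paths that consist of many blocks. Let $G$ be a graph in which each edge $e$ carries a formula defining a set $X_e\subseteq\Zbb^n$. Let $\Sum(G,s,t)$ be the union of the sets $X_{e_1}+\dots+X_{e_\ell}$ over all paths $e_1\dots e_\ell$ from $s$ to $t$.

\begin{lemma}\label{lem:sums}
The set $\Sum(G,s,t)$ is the union of the sets defined by a guessable family of formulas. In particular, deciding $0\in\Sum(G,s,t)$ is in \NP.
\end{lemma}
\begin{proof}
By choosing which atoms hold and adding slack variables, we write $X_e$ as a union of a guessable family of sets $\{Mz\mid z\in\Nbb^k,\ Az=c\}$. Apply (F2) to the matrix $[A\mid-c]$ and the vector $(z,1)$. It shows that every solution $z$ is the sum of one non-negative solution $z_0$ and of non-negative solutions $z'$ of $Az'=0$, all of polynomial bit size. Call $(Mz_0,\mathbf 1_e)\in\Zbb^n\times\Zbb^E$ a \emph{base}, where $\mathbf 1_e$ is the unit vector of $e$. Call $(Mz',0)$ a \emph{period attached to it}.

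Let $x\in\Sum(G,s,t)$ be obtained along a path with flow $y$. Then $(x,y)$ is a sum of bases, one for each step, and of periods attached to them. By (F3), the sum of the periods is an $\Nbb$-linear combination of polynomially many of them, say of the vectors $p_j$. For each $p_j$ mark a step to whose base it is attached. Let the $b_i$ be the bases of the marked steps. By (F3) again, the sum of the bases of the other steps is an $\Nbb$-linear combination of polynomially many bases $b'_k$. Thus
\[(x,y)=\sum_ib_i+\sum_j\lambda_jp_j+\sum_k\mu_kb'_k\qquad\text{for some }\lambda_j,\mu_k\in\Nbb.\]
The procedure guesses the $b_i$, $p_j$ and $b'_k$, together with the systems and solutions they come from, and checks that each $p_j$ is attached to some $b_i$. It outputs the formula in $x$ stating that the displayed equation holds for some $\lambda,\mu$ and some flow $y$ of a path from $s$ to $t$. Every solution lies in $\Sum(G,s,t)$. Indeed, after adding each $\lambda_jp_j$ to its base, the right-hand side is a sum of exactly $y(e)$ elements of $X_e$ for each edge $e$.
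\end{proof}

\begin{lemma}\label{lem:intersection}
Given a $\Zbb$-automaton $\Vmc$ and a blind $\Zbb$-automaton $\Bmc$, deciding $L(\Vmc)\cap L(\Bmc)\ne\varnothing$ is in \NP.
\end{lemma}
\begin{proof}
Let $s,f$ be the start and final state of $\Vmc$, both test states, and let $s',f'$ be those of $\Bmc$. Form the product in which letters are read jointly and $\epsilon$-edges are interleaved. It takes its weights and test states from $\Vmc$. For a path $\pi$ in the product, let $\phi(\pi)$ be the weight of its $\Bmc$-component. Call $\pi$ \emph{marked} if it ends in a state $(\cdot,f')$. An infinite word is in both languages if and only if it labels a valid path from $(s,s')$ that visits some state $p=(f,q)$ infinitely often and has infinitely many marked prefixes with $\phi$-value $0$. Guess $p$ and define
\begin{align*}
I&=\{\phi(\pi)\mid\pi\text{ is a valid path from $(s,s')$ to }p\},\\
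R&=\{(-\phi(\pi),\phi(\pi'))\mid\pi\pi'\text{ is a valid path from $p$ to $p$ with non-empty label, $\pi$ is marked}\}.
\end{align*}
Such an infinite path exists if and only if there are $y_1,y_2,\ldots\in I$ with $(y_i,y_j)\in R$ for all $i<j$. In one direction, take the $\phi$-values at a sufficiently sparse sequence of visits to $p$. In the other, concatenate the paths for $y_1$, $(y_1,y_2)$, $(y_2,y_3)$, and so on.

The set $I$ has the form of \Cref{lem:sums}: the vertices are the test states, and the edges carry the $\phi$-values of blocks. So does $R$, once we record in the states whether a letter has been read and whether $\pi$ is over. Hence both sets are unions of guessable families of formulas. By the pigeonhole principle and Ramsey's theorem, we may assume that one formula $\iota$ for $I$ covers all $y_i$ and one formula $\psi$ for $R$ covers all pairs. Guess these and apply (F4) to $\iota(x)\wedge\psi(x,y)$.
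\end{proof}

\begin{theorem}\label{thm:disjoint}
Intersection emptiness is \coNP-complete if one PA is of a blind model and the other of a blind or reset model. For all other pairs of models it is undecidable.
\end{theorem}
\begin{proof}
The upper bound follows from \Cref{lem:normal,lem:intersection}. For hardness, recall that deciding $v\in C$ for a linear set $C$ and $v\ne0$ is \NP-hard. Take the deterministic PA with all states accepting and set $C\cup\{0\}$ that adds $v$ in its first step and $0$ afterwards. Under each blind or reset condition its language is non-empty if and only if $v\in C$.

If one model is a safety or co-Büchi model, then its emptiness problem is a special case. For two deterministic strong reset PA, undecidability is shown in~\cite{GS}. These translate effectively into deterministic weak reset PA~\cite{GS}, which covers the remaining pairs.
\end{proof}

We can now prove the conjecture of~\cite{GS}, which is the case where both automata are deterministic limit PA.

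\begin{theorem}\label{thm:inclusion}
Deciding $L(\Amc_1)\subseteq L(\Amc_2)$ is \PiP-complete if $\Amc_1$ is of a blind or reset model and $\Amc_2$ is a deterministic limit, strong reset, safety or co-Büchi PA. Universality is \PiP-complete for each of the latter four models. For all other pairs of models, inclusion is undecidable.
\end{theorem}
\begin{proof}
To certify non-inclusion, guess a $\Zbb$-automaton $\Vmc$ for $\Amc_1$ by \Cref{lem:normal} and a pair $(\Bmc,\chi)$ for $\Amc_2$ by \Cref{lem:dual}. Verify in \NP\ that $L(\Vmc)\cap L(\Bmc)\ne\varnothing$, using \Cref{lem:intersection}, and verify in \coNP\ that $\chi$ is unsatisfiable. This is a \SigP-algorithm.

Universality is \PiP-hard for deterministic limit PA, deterministic strong reset PA, and deterministic PA on finite words~\cite{GS}. A deterministic PA is universal on finite words if and only if it is universal as a safety PA. After adding a fresh letter with a zero loop at every state, the same holds for the co-Büchi condition. This gives the lower bounds.

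For every other pair, emptiness of the first model or universality of the second is undecidable.
\end{proof}

A Kripke structure is a Büchi PA with trivial counters, so the upper bounds also cover the model checking problems of~\cite{GS} for Kripke structures.

\begin{remark*}
The model checking table of~\cite{GS} quotes \coNP\ bounds for deterministic safety and co-Büchi specifications. By the reduction above, these do not carry over to the explicit binary encoding unless $\coNP=\PiP$. They also cannot apply when the system is itself a safety or co-Büchi PA, because inclusion in $\varnothing$ is emptiness.
\end{remark*}

\section{Regular Separability}

We first reduce separability to a question on finite words, then answer that question, and finally prove the undecidability results.

\subsection{From infinite to finite words}

\begin{lemma}\label{lem:lasso}
Let $U,U'\subseteq\Sigma^*$ and $V,V'\subseteq\Sigma^+$ satisfy $UV\subseteq U$, $VV\subseteq V$, $U'V'\subseteq U'$ and $V'V'\subseteq V'$, and let $\#\notin\Sigma$. Then $UV^\omega$ and $U'V'^\omega$ are separable if and only if
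\[K=U\#V\qquad\text{and}\qquad K'=\{u\#xy\mid ux\in U',\ yx\in V'\}\]
are separable.
\end{lemma}
\begin{proof}
Let $R$ be $\omega$-regular, contain $UV^\omega$ and avoid $U'V'^\omega$. The language $\{u\#v\mid v\neq\epsilon,\ uv^\omega\in R\}$ is regular~\cite{CNP} and contains $K$. It avoids $K'$ because $u(xy)^\omega=ux(yx)^\omega$.

Conversely, let $S$ be a regular language that contains $K$ and avoids $K'$, and let $h$ be a morphism into a finite monoid recognizing $S$. Write $[m]=h^{-1}(m)\cap\Sigma^*$. Let $R$ be the union of the languages $[m][e]^\omega$ over all $m,e$ with $me=m$, $e^2=e$ and $m\,h(\#)\,e\in h(S)$. This language is $\omega$-regular.

Let $\alpha\in UV^\omega$. By Ramsey's theorem and the closure assumptions, we can regroup its factors as $\alpha=uv_1v_2\dots$, where $u\in U$, all $v_i\in V$ have the same idempotent image $e$, and $h(u)e=h(u)$. As $u\#v_1\in K\subseteq S$, we get $\alpha\in R$.

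Now assume that some $\alpha\in U'V'^\omega$ lies in a language $[m][e]^\omega$ of the union. Write $\alpha=w_0w_1w_2\dots$ with $h(w_0)=m$ and $h(w_i)=e$ for $i\ge1$. Fix also a factorization of $\alpha$ in $U'V'^\omega$ and call its boundaries \emph{cuts}. The prefix up to any cut is in $U'$, and the infix between any two cuts is in $V'$. For infinitely many $i\ge1$ we have $w_i=x_iy_i$ with $y_i\ne\epsilon$ and a cut between $x_i$ and $y_i$. Choose two such indices $i<j$ with $h(x_i)=h(x_j)$, and put
\[u=w_0\dots w_{j-1},\qquad x=x_j,\qquad y=y_iw_{i+1}\dots w_{j-1}.\]
Then $ux\in U'$ and $yx\in V'$, so $u\#xy\in K'$. But $h(u)=m$ and $h(xy)=h(w_i\dots w_{j-1})=e$, so $u\#xy\in S$, a contradiction.
\end{proof}

\subsection{Separation from the words of weight zero}

Fix a $\Zbb$-automaton $\Wmc$ over an alphabet $\Gamma$ whose start and final state are distinct test states, and a morphism $\phi\colon\Gamma^*\to\Zbb^n$. We apply $\phi$ to edges via their labels and extend it linearly to flows. An \emph{accepting path} is a valid path from the start state to the final state. A circulation is \emph{inner} if none of its edges is incident with a test state.

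We characterize inseparability of $U(\Wmc)$ and $\phi^{-1}(0)$ by an accepting path that can be pumped both inside its blocks and between them.
\begin{itemize}
\item A \emph{decorated block} is a block $\beta$ with three inner circulations $g^+,g^-,g^0$. They have the same, possibly empty, support, which consists of edges of $\beta$, and $g^+$ and $g^-$ have weight $0$. Its \emph{value} is $(\phi(\beta+g^+-g^-),\ \phi(g^0))$.
\item A \emph{decorated loop} is a valid closed path $\theta$ at a test state with a sign $\sigma\in\{-1,0,1\}$. Its \emph{value} is $(\sigma\phi(\theta),\ \phi(\theta))$.
\item A \emph{witness} is an accepting path with all its blocks decorated, together with finitely many decorated loops at test states of this path, such that all values sum to $(0,0)$.
\end{itemize}
Intuitively, the first component allows us to make $\phi$ divisible by any given number. The second ensures that the effect of each pump can be undone by the other pumps.

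\begin{lemma}\label{lem:witness-sufficient}
If there is a witness, then $U(\Wmc)$ and $\phi^{-1}(0)$ are not separable.
\end{lemma}
\begin{proof}
Let $S\supseteq U(\Wmc)$ be recognized by a morphism $h$ into a finite monoid. Choose $N\ge1$ such that the $N$th power of every element is idempotent. We show that $S$ meets $\phi^{-1}(0)$.

The \emph{generators} are the loops $\theta$ of the witness and, for each of its decorated blocks, the simple cycles within the support of $g^0$. Let $\Lambda$ be the submonoid of $\Zbb^n$ generated by their $\phi$-values. For each such simple cycle $\gamma$, the vector $g^0-\gamma$ is again a circulation. Since the second components sum to $0$, every generator therefore occurs in a sum of generators with $\phi$-value $0$. Thus $\Lambda$ is a group.

We insert closed paths into the accepting path of the witness, always at positions of the original path. For a decorated loop we insert $\theta^{2N+\sigma}$. For a decorated block $\beta$ with generators $\gamma_1,\dots,\gamma_m$, we insert $\gamma_1^N,\dots,\gamma_m^N$ and the simple cycles of a decomposition of
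\[g^++(N-1)g^-+N(mg^+-\gamma_1-\dots-\gamma_m).\]
This vector is a circulation, as $g^+\ge\gamma_i$ for each $i$. The insertions are possible because all these cycles consist of edges of $\beta$. In total they add the inner circulation $g^+-g^-+N(g^-+mg^+)$, which has weight $0$, so the block remains a block.

We obtain an accepting path $\pi$ with non-overlapping infixes $\delta^N$, one for each generator $\delta$. Since the first components sum to $0$, we have $\phi(\pi)=Ny$ for some $y\in\Lambda$. Write $-y=\sum_\delta n_\delta\phi(\delta)$ with $n_\delta\in\Nbb$, and replace each infix $\delta^N$ by $\delta^{N(1+n_\delta)}$. The new path need not be valid. However, its label has the same image under $h$ as the label of $\pi$, and hence lies in $S$. Its $\phi$-value is $0$.
\end{proof}

\begin{lemma}\label{lem:witness-necessary}
If $U(\Wmc)$ and $\phi^{-1}(0)$ are not separable, then there is a witness.
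\end{lemma}
\begin{proof}
For $u\in\Zbb^n$, call $\langle u,\phi(w)\rangle$ the \emph{$u$-height} of $w$. Following~\cite{CZ}, consider for $k\ge1$ the languages
\begin{align*}
M_k&=\{w\mid\phi(w)\notin k\Zbb^n\},\\
D_{u,k}&=\{w\mid\text{some prefix of $w$ has $u$-height $>k$, and no infix has $u$-height $<-k$}\}.
\end{align*}
All are disjoint from $\phi^{-1}(0)$, and all are regular. For $D_{u,k}$, an automaton stores the least height of a suffix of the input read so far, and it stores the total height until this exceeds~$k$. Enumerate these countably many languages. By inseparability, there are accepting paths $\pi_1,\pi_2,\ldots$ such that the label of $\pi_t$ avoids the first $t$ of them. This property passes to subsequences.

By Dickson's lemma there is a finite set $\Kmc$ of blocks such that every block $\beta$ has a \emph{core} $\kappa\in\Kmc$ with the same set of edges and with $\kappa\le\beta$. Fix one core for each block. The first edge of a block is its only edge leaving a test state, and the last is its only edge entering one. Both are used once. So $\beta$ and $\kappa$ have the same endpoints, and $\beta-\kappa$ is an inner circulation of weight $0$.

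Let $H$ be the graph on the test states with edge set $\Kmc$. Replacing the blocks of $\pi_t$ by their cores gives a path in $H$, whose flow we denote by $y_t\in\Nbb^\Kmc$. For $\kappa\in\Kmc$, let $g_{\kappa,t}$ be the sum of $\beta-\kappa$ over all occurrences in $\pi_t$ of blocks $\beta$ with core $\kappa$. Then
\[\phi(\pi_t)=\phi(y_t)+\sum_{\kappa\in\Kmc}\phi(g_{\kappa,t}).\]
Pass to a subsequence in which every coordinate of $y_t$ and of each $g_{\kappa,t}$ is either constant, or positive and strictly increasing. Let $Y$ and $S_\kappa$ be the respective sets of increasing coordinates. For $t\ge2$, the vector $y_t-y_1$ is a circulation in $H$ with support $Y$. Likewise, $g_{\kappa,t}-g_{\kappa,1}$ is an inner circulation of weight $0$ with support $S_\kappa$. The non-zero entries of these vectors are at least $t-1$. Call a simple cycle \emph{growing} if it is a cycle of $H$ within $Y$ or a cycle of $\Wmc$ within some $S_\kappa$.

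\begin{claim}\label{claim:cone}
There are a circulation $y^0$ in $H$ with support $Y$ and circulations $g^0_\kappa$ with supports $S_\kappa$ such that $\phi(y^0)+\sum_\kappa\phi(g_\kappa^0)=0$.
\end{claim}
\begin{claimproof}
List the growing cycles separately for $Y$ and for each $S_\kappa$. They cover these sets, so it suffices to find a combination of all of them with positive integer coefficients and $\phi$-value $0$. Suppose there is none. By Stiemke's theorem of the alternative, there is $u\in\Zbb^n$ such that all growing cycles have non-negative $u$-height and some growing cycle $\delta$ has positive $u$-height.

The circulations $y_t-y_1$ and $g_{\kappa,t}-g_{\kappa,1}$ decompose into growing cycles, and the decomposition can be chosen to contain $\delta$ at least $t-1$ times. So the height of $\pi_t$ tends to infinity.

Next, an infix of $\pi_t$ consists of at most two pieces of single blocks and a sequence of complete blocks. A piece of a block with core $\kappa$ is a path with flow at most $\kappa+g_{\kappa,t}$. The complete blocks contribute the height of a path in $H$ with flow at most $y_t$ and, for each $\kappa$, the height of a circulation that is at most $g_{\kappa,t}$. Decompose each of these at most $|\Kmc|+3$ flows into simple cycles and at most one simple path. The entries of $y_t$ outside $Y$ and of $g_{\kappa,t}$ outside $S_\kappa$ do not depend on $t$. Hence only a bounded number of the cycles are not growing. It follows that all infixes of all $\pi_t$ have height at least $-k$ for a fixed $k\geq 1$.

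So the label of $\pi_t$ lies in $D_{u,k}$ for all large $t$, contrary to the choice of the paths.
\end{claimproof}

Let $G\subseteq\Zbb^n$ be the group generated by the vectors $\phi(\pi_t)-\phi(\pi_1)$. For every $k$, almost all labels avoid $M_k$, so $\phi(\pi_1)\in G+k\Zbb^n$. In the finitely generated abelian group $\Zbb^n/G$, only $0$ is divisible by every $k$. Thus $\phi(\pi_1)\in G$, and we can write
\[\phi(\pi_1)+\sum_{t\ge2}(a_t^+-a_t^-)(\phi(\pi_t)-\phi(\pi_1))=0\]
with $a_t^\pm\in\Nbb$, almost all of them zero, and $a_2^+,a_2^-\ge1$. Put
\[y^\pm=\sum_{t\ge2}a_t^\pm(y_t-y_1)\qquad\text{and}\qquad g_\kappa^\pm=\sum_{t\ge2}a_t^\pm(g_{\kappa,t}-g_{\kappa,1}).\]
These circulations have supports $Y$ and $S_\kappa$, and the $g^\pm_\kappa$ have weight $0$. Multiply all circulations of \Cref{claim:cone} by a common factor so that $y^0\ge y^++y^-$.

We decorate $\pi_1$. If $S_\kappa\ne\varnothing$, then $g_{\kappa,1}\ne0$, so $\pi_1$ has a block with core $\kappa$, and this block uses all edges of $S_\kappa$. Decorate one such block with $g_\kappa^+,g_\kappa^-,g_\kappa^0$. All remaining blocks get zero circulations. Decompose $y^+$, $y^-$ and $y^0-y^+-y^-$ into simple cycles of $H$, and take these as loops with signs $1$, $-1$ and $0$, respectively. They start at test states of $\pi_1$, because $y_1$ is positive on $Y$. The first components sum to $0$ by the choice of the $a_t^\pm$, and the second components by \Cref{claim:cone}.
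\end{proof}

\begin{lemma}\label{lem:finite}
Given a $\Zbb$-automaton $\Vmc$ and a blind $\Zbb$-automaton $\Bmc$, deciding whether $U(\Vmc)$ and $U(\Bmc)$ are separable is in \coNP.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the edge set of $\Bmc$. Let $\lambda$ and $\phi$ map a word over $\Gamma$ to its label and its weight, and let $P\subseteq\Gamma^*$ be the regular set of paths from the start state to the final state. Then $U(\Bmc)=\lambda(P\cap\phi^{-1}(0))$. Put $K=P\cap\lambda^{-1}(U(\Vmc))$. If $S$ contains $U(\Vmc)$ and avoids $U(\Bmc)$, then $P\cap\lambda^{-1}(S)$ contains $K$ and avoids $\phi^{-1}(0)$. If $S'$ contains $K$ and avoids $\phi^{-1}(0)$, then the complement of $\lambda(P\setminus S')$ contains $U(\Vmc)$ and avoids $U(\Bmc)$. Both operations preserve regularity.

A product construction gives, in polynomial time, a $\Zbb$-automaton $\Wmc$ with $U(\Wmc)=K$. By \Cref{lem:witness-sufficient,lem:witness-necessary}, it remains to decide in \NP\ whether there is a witness.

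Build a graph as in \Cref{lem:sums}. Its main part has the test states of $\Wmc$ as vertices. The edge from $p$ to $q$ carries the set of values of decorated blocks from $p$ to $q$. By (F1), this set is defined by a formula of polynomial size, since the conditions on supports are Boolean combinations of linear inequalities. For each test state $p$ and each sign $\sigma$, add a further copy of the test states. In this copy, the edge from $q$ to $q'$ carries the vectors $(\sigma\phi(\beta),\phi(\beta))$ for the blocks $\beta$ from $q$ to $q'$. Join $p$ in the main part with $p$ in this copy, in both directions, by edges carrying $\{0\}$. Excursions into the copies correspond to decorated loops. So a witness exists if and only if $0$ is a sum along a path from the start state to the final state of the main part. This is decidable in \NP\ by \Cref{lem:sums}.
\end{proof}

\begin{lemma}\label{lem:omega-sep}
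Given a $\Zbb$-automaton $\Vmc$ and a blind $\Zbb$-automaton $\Bmc$, deciding whether $L(\Vmc)$ and $L(\Bmc)$ are separable is in \coNP.
\end{lemma}
\begin{proof}
Apply \Cref{lem:lasso} to $U(\Vmc),V(\Vmc)$ and $U(\Bmc),V(\Bmc)$. The language $K$ is recognized by two copies of $\Vmc$ joined by a test state and a $\#$-edge. The language $K'$ is recognized by a blind $\Zbb$-automaton with two sets of counters. With the first set it follows a path of $\Bmc$ from the start state to the final state $f$ while reading $ux$. With the second set it follows a path from a guessed state $q$ to $f$ while reading $x$, and from $f$ to $q$ while reading $y$. As addition is commutative, the second set ends at $0$ exactly if the closed path labeled $yx$ has weight $0$. In both automata the states ensure that a letter follows $\#$. Both have polynomial size, so \Cref{lem:finite} applies.
\end{proof}

\subsection{The classification}

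Our undecidability proofs start from Conway's theorem that halting of FRACTRAN programs is undecidable~\cite{Conway}. Such a program multiplies a positive integer by the first fraction in a list for which the result is an integer, and it halts if there is none. The choice depends only on the residue modulo the product $m$ of the denominators. So we are given $n_0\ge1$, a union $X\subseteq\Nbb$ of residue classes modulo $m$, and a function $g\colon\Nbb\setminus X\to\Nbb$ that multiplies by a fixed positive rational on each remaining class. It is undecidable whether the orbit $n_{t+1}=g(n_t)$ \emph{halts}, that is, enters $X$.

The graph of $g$ is effectively semi-linear. We may assume that all factors exceed $1$. Indeed, multiplying them by $1+km$ for a large $k$ multiplies $n_t$ by $(1+km)^t$, which does not change its residue.

\begin{theorem}\label{thm:sep}
Regular separability is \coNP-complete if one PA is of a blind model and the other of a blind or reset model. For all other pairs of models it is undecidable.
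\end{theorem}
\begin{proof}
Two finite unions are inseparable if and only if some pair of their members is. So the upper bound follows from \Cref{lem:normal,lem:omega-sep}. A language is separable from $\Sigma^\omega$ if and only if it is empty. As in \Cref{thm:disjoint}, this gives \coNP-hardness and settles the safety and co-Büchi models.

It remains to treat two deterministic strong reset PA. As in the intersection proof of~\cite{GS}, they check alternate steps of a computation. Both accept only words $a^{m_0}\#a^{m_1}\#\dots$ with infinitely many $\#$. The automaton $\Amc_1$ counts two consecutive exponents, resets after every second $\#$, and has the graph of $g$ as its set. It thus checks $m_{i+1}=g(m_i)$ for all even $i$. The automaton $\Amc_2$ first reads exactly $a^{n_0}\#$ without counting and then behaves like $\Amc_1$. It thus checks $m_0=n_0$ and $m_{i+1}=g(m_i)$ for all odd $i$.

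If the orbit does not halt, then the two languages intersect and are inseparable. Suppose that it halts with $n_t\in X$. For a word of the above form, let $j$ be the least index $j\le t$ with $m_j\ne n_j$, and let $j=t+1$ if there is none. If $j=0$, then $\Amc_2$ rejects. If $j\geq 1$, then $(m_{j-1},m_j)$ is not in the graph of $g$. So $\Amc_1$ rejects if $j$ is odd, and $\Amc_2$ rejects if $j$ is even. As $j$ depends only on a prefix of bounded length, the words with even $j$ form an $\omega$-regular separator.
\end{proof}

\begin{corollary}\label{cor:regular}
For deterministic limit PA and for deterministic strong reset PA, deciding whether the recognized language is $\omega$-regular is \PiP-complete.
\end{corollary}
\begin{proof}
A language is $\omega$-regular if and only if it is separable from its complement. To certify non-regularity, guess $\Vmc$ by \Cref{lem:normal} and $(\Bmc,\chi)$ by \Cref{lem:dual}. Verify in \coNP\ that $\chi$ is unsatisfiable, and in \NP\ that $L(\Vmc)$ and $L(\Bmc)$ are inseparable.

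For hardness we use the \emph{irrelevance} problem, which is \PiP-hard~\cite{GS}: given a deterministic PA $\Amc$, does every finite run that ends in $F$ have its vector in $C$? Add three letters $\$,a,b$ and two counters. The new automaton reads words $w\$a^ib^j\$^\omega$ in which $w$ leads $\Amc$ to $F$, and it counts $i$ and $j$. Its only accepting state is entered with the second $\$$ and has a $\$$-loop with vector $0$. All other inputs lead to a rejecting sink. Its set is $(C\times\Nbb^2)\cup(\Nbb^d\times\{(i,i)\mid i\in\Nbb\})$. Under either condition, such a word is accepted if and only if the vector of $w$ is in $C$ or $i=j$. For a positive instance the language is $\omega$-regular. For a negative instance, some prefix $w\$$ has the residual $\{a^ib^i\$^\omega\mid i\in\Nbb\}$, which is not $\omega$-regular.
\end{proof}

\section{Gale-Stewart Games}

In the Gale-Stewart game for $L\subseteq(\Sigma_1\times\Sigma_2)^\omega$, each round consists of Player~1 choosing a letter of $\Sigma_1$ and Player~2 answering with a letter of $\Sigma_2$. Player~2 wins a play if the resulting word is in $L$. The problem is to decide whether she has a winning strategy. In the automata below, each state depends on the letter of at most one player, and a letter that names no available move stands for a fixed available one.

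\begin{theorem}\label{thm:games}
For deterministic limit PA and for deterministic strong reset PA, solving Gale-Stewart games is \EXP-complete in dimension $1$ and undecidable in every dimension $d\ge2$.
\end{theorem}
\begin{proof}
\emph{Dimension $2$.} Take $n_0$, $X$ and $g$ as above, with all factors greater than $1$. Until the play reaches the sink $\top$, the counters hold $(2x,2y)$ for two numbers $x,y$. The first transition adds $(2n_0,2n_0)$ and enters state $A$. The other transitions are as follows.

\begin{center}
\begin{tabular}{c|c|l}
state & player & moves\\[0.5mm]\hline\\[-2.5mm]
$A$ & 2 & add $(0,2)$ and stay; go to $A'$; add $(1,1)$ and go to $\top$\\[1mm]
$A'$ & 1 & go to $B$; add $(1,0)$ and go to $\top$\\[1mm]
$B$ & 2 & add $(2,0)$ and stay; go to $B'$\\[1mm]
$B'$ & 1 & go to $A$; add $(0,1)$ and go to $\top$
\end{tabular}
\end{center}

The sink $\top$ is the only accepting state, and its loops have vector $0$. The set is
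\[C=\{0\}\cup\{(2x+1,2g(x))\mid x\notin X\}\cup\{(2x,2x+1)\mid x\in\Nbb\}\cup\{(2x+1,2y+1)\mid x\in X,\ y\in\Nbb\}.\]
Under either condition, Player~2 wins a play if and only if it enters $\top$ with a vector in $C$. Going to $A'$ claims that $x\notin X$ and $y=g(x)$. Going to $B'$ claims that $x=y$, and going from $A$ to $\top$ claims that $x\in X$. Player~1 may challenge the first two claims by going to $\top$. The parities of the counters identify the last claim, and the final vector is in $C$ exactly if that claim is true.

Suppose that the orbit halts. From $x=y=n_t\notin X$, Player~2 raises $y$ to $n_{t+1}>n_t$ and then raises $x$ to the same value, making only true claims. She wins when she is challenged or when $x$ reaches $X$. Suppose that the orbit does not halt. Then Player~1 challenges exactly the false claims. As long as all claims are true, $x$ is an element of the orbit in state $A$, and hence not in $X$. So the play either avoids $\top$ or enters it on a false claim, and Player~1 wins. For $d>2$, add unused counters.

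\emph{Dimension $1$.} A linear subset of $\Nbb$ with base $b$ and largest period $p>0$ is $p$-periodic from $b+p^2$ on, by the classical bound on the Frobenius number. Hence $C\cap\Nbb$ is ultimately periodic with exponential threshold and period, and we can compute it in exponential time. So a deterministic finite automaton of exponential size can track the state of the PA and whether the current counter value is in $C$. The strong reset condition becomes a Büchi condition, where bad resets lead to a rejecting sink. The limit condition becomes a Boolean combination of three Büchi conditions, for visits to $F$, for increments, and for values in $C$. Games with a fixed condition of this kind are solvable in time polynomial in the arena~\cite{Zielonka}.

For hardness we use countdown games, which are \EXP-complete~\cite{JSL}. They are played on a graph with positive binary durations on its edges. The protagonist repeatedly picks a duration available at the current vertex, and the opponent picks an edge with this duration. The protagonist wins if the total becomes exactly a given number $c$. Let Player~2 be the protagonist and add the durations to the counter. Whenever it is her turn, she may instead add $1$ and move to a sink with zero loops, which is the only accepting state. With $C=\{0,c+1\}$ and under either condition, she wins if and only if she wins the countdown game.
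\end{proof}

\section{Conclusion}

We have determined the complexity of inclusion, intersection emptiness and regular separability for all pairs of the sixteen models. In particular, universality and inclusion for deterministic limit PA are \PiP-complete, as conjectured in~\cite{GS}. The second level of the polynomial hierarchy enters only through one test, namely that a guessed IP set avoids the set of the specification. Synthesis behaves differently and is undecidable with two counters.

Our \PiP\ bounds concern the explicit encoding of semi-linear sets, and we have not treated sets given by arbitrary Presburger formulas. It would also be interesting to bound the size of the separators whose existence \Cref{thm:sep} decides, and to find restrictions on the semi-linear set under which games with several counters become decidable.

\begin{thebibliography}{99}
\bibitem{BMZ} P.~Baumann, R.~Meyer, and G.~Zetzsche. Regular separability in Büchi VASS. In \emph{STACS}, 2023.
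\bibitem{BGLZ} P.~Bergsträßer, M.~Ganardi, A.~W. Lin, and G.~Zetzsche. Ramsey quantifiers in linear arithmetics. \emph{Proc.\ ACM Program.\ Lang.}, 8(POPL), 2024. arXiv:2311.04031.
\bibitem{BT} I.~Borosh and L.~B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. \emph{Proc.\ Amer.\ Math.\ Soc.}, 55, 1976.
\bibitem{BJK} T.~Brázdil, P.~Jančar, and A.~Kučera. Reachability games on extended vector addition systems with states. In \emph{ICALP}, 2010.
\bibitem{CNP} H.~Calbrix, M.~Nivat, and A.~Podelski. Ultimately periodic words of rational $\omega$-languages. In \emph{MFPS}, 1993.
\bibitem{CH} D.~Chistikov and C.~Haase. The taming of the semi-linear set. In \emph{ICALP}, 2016.
\bibitem{CCLP} L.~Clemente, W.~Czerwiński, S.~Lasota, and C.~Paperman. Regular separability of Parikh automata. In \emph{ICALP}, 2017.
\bibitem{Conway} J.~H. Conway. FRACTRAN: A simple universal programming language for arithmetic. In \emph{Open Problems in Communication and Computation}. Springer, 1987.
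\bibitem{CZ} W.~Czerwiński and G.~Zetzsche. An approach to regular separability in vector addition systems. In \emph{LICS}, 2020.
\bibitem{EHK} F.~Eisenbrand, C.~Hunkenschröder, and K.-M. Klein. Faster algorithms for integer programs with block structure. In \emph{ICALP}, 2018.
\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carathéodory bounds for integer cones. \emph{Oper.\ Res.\ Lett.}, 34, 2006.
\bibitem{FS} H.~Fernau and R.~Stiebe. Blind counter automata on $\omega$-words. \emph{Fundam.\ Inform.}, 83, 2008.
\bibitem{GSS} M.~Grobler, L.~Sabellek, and S.~Siebertz. Remarks on Parikh-recognizable omega-languages. In \emph{CSL}, 2024.
\bibitem{GSSlong} M.~Grobler, L.~Sabellek, and S.~Siebertz. Parikh automata on finite and infinite words. arXiv:2307.07238.
\bibitem{GS} M.~Grobler and S.~Siebertz. Deterministic Parikh automata on infinite words. arXiv:2401.14737, 2024.
\bibitem{GJLZ} S.~Guha, I.~Jecker, K.~Lehtinen, and M.~Zimmermann. Parikh automata over infinite words. In \emph{FSTTCS}, 2022.
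\bibitem{HZ} C.~Haase and G.~Zetzsche. Presburger arithmetic with stars, rational subsets of graph groups, and nested zero tests. In \emph{LICS}, 2019.
\bibitem{HT} S.~Hoşten and R.~R. Thomas. Standard pairs and group relaxations in integer programming. \emph{J.~Pure Appl.\ Algebra}, 139, 1999.
\bibitem{Huynh} D.~T. Huynh. A simple proof for the $\Sigma_2^p$ upper bound of the inequivalence problem for semilinear sets. \emph{Elektron.\ Informationsverarb.\ Kybernet.}, 22, 1986.
\bibitem{JSL} M.~Jurdziński, J.~Sproston, and F.~Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Log.\ Methods Comput.\ Sci.}, 4(3), 2008.
\bibitem{KR} F.~Klaedtke and H.~Rueß. Monadic second-order logics with cardinalities. In \emph{ICALP}, 2003.
\bibitem{NPR} R.~Niskanen, I.~Potapov, and J.~Reichert. Undecidability of two-dimensional robot games. In \emph{MFCS}, 2016.
\bibitem{PK} R.~Piskac and V.~Kuncak. Linear arithmetic with stars. In \emph{CAV}, 2008.
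\bibitem{CKZ} E.~Rojas Collins, C.~Köcher, and G.~Zetzsche. The complexity of separability for semilinear sets and Parikh automata. In \emph{MFCS}, 2025. arXiv:2410.00548.
\bibitem{SSMH} H.~Seidl, T.~Schwentick, A.~Muscholl, and P.~Habermehl. Counting in trees for free. In \emph{ICALP}, 2004.
\bibitem{Zielonka} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor.\ Comput.\ Sci.}, 200, 1998.
\end{thebibliography}

\end{document}
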